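\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ev}{ev}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{Exchangeability and polynomials with positive powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Hermitian polynomials have a power that is a sum of squared moduli of holomorphic polynomials.
For any non-negative polynomial $q$ of this kind, we also determine which Hermitian polynomials become such sums after multiplication by a power of $q$; this rests on a de Finetti-type representation theorem.
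Both criteria allow arbitrary zeros and singularities, and both are decidable.
As special cases, we extend Quillen's theorem to forms with zeros, and characterise the real polynomials in any number of variables whose high powers have no negative coefficients.
\end{abstract}

\maketitle

\section{Introduction}
This paper studies two questions about positivity, and applies the polynomial representation of exchangeable models to the second.
Which polynomials have a power without negative coefficients?
And which polynomials lose their negative coefficients when multiplied by a high power of a given one?
We treat both in the wider setting of Hermitian polynomials, where the polynomials without negative coefficients are replaced by the \emph{squared norms} $\sum_l\abs{s_l}^2$, with $s_l$ holomorphic.

On the first question, Handelman \cite{Ha92} showed that if $f(1,\dots,1)>0$ and one power of $f$ has non-negative coefficients, then so do all high powers.
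For one variable, De Angelis \cite{DeA} and Bergweiler and Eremenko \cite{BE} found when all coefficients of the high powers are strictly positive, and Michelen and Sahasrabudhe \cite{MS} solved the problem for non-negative coefficients.
For several variables, Tan and To \cite{TT18,TT19} dealt with smooth Newton polytopes, asking for a strictly positive coefficient at every lattice point.
Their tool is a theorem of Catlin and D'Angelo \cite{CD99}, which gives a sufficient condition in the Hermitian setting, on a manifold and in the absence of zeros.
The Hermitian polynomials that have a power that is a squared norm were studied further in \cite{DV,DA}.
To our knowledge, they have not been characterised, and neither have their real counterparts in more than one variable.

The second question starts with P\'olya's theorem \cite{Po}.
For real polynomials it was answered by Handelman \cite{Ha85}; see also Castle, Powers and Reznick \cite{CPR}.
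In the Hermitian setting, Quillen \cite{Qu} and Catlin and D'Angelo \cite{CD96} proved that a \emph{strictly} positive form becomes a squared norm after multiplication by a power of $\norm{z}^2$, and Putinar and Scheiderer \cite{PS} gave an algebraic proof.
Varolin \cite{Va} allowed zeros and determined when \emph{some} squared norm can serve as a multiplier.
We know of no earlier criterion for a prescribed multiplier in the presence of zeros, even for $\norm{z}^2$.

Our approach to the second question draws on De Cooman and Quaeghebeur \cite{CQ}.
They represent gambles on an exchangeable sequence by polynomials, after factoring out a subspace of gambles whose addition changes nothing.
Lengthening the sequence then amounts to raising the degree, updating to multiplying by a basis polynomial, and a maximal model that is unaffected by updating is independent and identically distributed (iid).
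We carry this over to Hermitian polynomials, where algebraic relations resemble the subspace that is factored out.
The extreme point argument we use is that of Hewitt and Savage \cite{HS}; it has been applied to polynomials with zeros by Handelman \cite{Ha85} and by Burgdorf, Scheiderer and Schweighofer \cite{BSS}.

Section~\ref{sec:models} introduces exchangeable models for Hermitian polynomials and gives their Representation Theorem.
From it we derive the answer to the second question in Section~\ref{sec:multipliers} (Theorem~\ref{thm:multipliers}).
Section~\ref{sec:powers} answers the first (Theorem~\ref{thm:powers}), by using the relations to reduce it to the Catlin--D'Angelo theorem.
In Section~\ref{sec:real} we make this answer explicit for real polynomials (Theorem~\ref{thm:real}).

All proofs are in Appendix~\ref{app:proofs}.
Appendix~\ref{app:cd} states and proves the case of the Catlin--D'Angelo theorem that we need.

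\section{Hermitian polynomials and their models}\label{sec:models}

\subsection{Squared norms}
A \emph{Hermitian polynomial} is a finite sum $p(z,w)=\sum p_{\alpha\beta}z^\alpha\bar w^\beta$, with $z,w\in\C^n$ and $p_{\beta\alpha}=\overline{p_{\alpha\beta}}$.
For $s,t\in\C[z]$ we write $s\bar t$ for $s(z)\overline{t(w)}$, and $\abs{s}^2$ for $s\bar s$.
A \emph{squared norm} is a finite sum $\sum_l\abs{s_l}^2$.

For a finite-dimensional subspace $W$ of $\C[z]$, let $\G(W)$ be the complex span of all $s\bar t$ with $s,t\in W$.
A basis of $W$ identifies $\G(W)$ with a space of square matrices.
An element of $\G(W)$ is a squared norm $\sum_l\abs{s_l}^2$ iff its matrix is positive semidefinite, and the $s_l$ then lie in $W$.
We call it \emph{definite on $W$} if its matrix is positive definite, or equivalently, if the $s_l$ span $W$.
A product of elements that are definite on $W$ and on $W'$ is therefore definite on the span of $WW'$.
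If $a$ is definite on $W$ and $a'\in\G(W)$ is Hermitian, then $Ca-a'$ is a squared norm for all large $C$.

A linear functional $\Lambda$ on $W$ induces one on $\G(W)$, through $\Lambda[s\bar t]\coloneqq\Lambda(s)\overline{\Lambda(t)}$.
For a squared norm $a=\sum_l\abs{s_l}^2$ we get $\Lambda[a]=\sum_l\abs{\Lambda(s_l)}^2$, so
\begin{equation}\label{eq:strict}
\Lambda[a]>0\quad\text{unless}\quad\Lambda\bigl(a(\cdot,w)\bigr)=0\text{ for all }w.
\end{equation}

\begin{example}[Running example]\label{ex:running}
A real polynomial $f$ gives the Hermitian polynomial $f(z_1\bar w_1,\dots,z_n\bar w_n)$.
Its matrix is diagonal, so it is a squared norm iff $f$ has no negative coefficients.
For homogeneous $f$, multiplying by $\norm{z}^2\coloneqq\sum_i\abs{z_i}^2$ raises the degree of the Bernstein expansion of $f$ on the simplex.
We shall follow
\[
p_\kappa\coloneqq\abs{z_1^2}^2-\kappa\abs{z_1z_2}^2+\abs{z_2^2}^2,\qquad\kappa>0.
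\]
For $\kappa=2$, this is the parabola in \cite{CQ} that has no non-negative Bernstein expansion.~$\blacklozenge$
\end{example}

\subsection{Components and relations}
Fix non-zero Hermitian polynomials $q$ and $p$.
Diagonalising their matrices gives
\[
q=\sum_{i=1}^kc_i\abs{h_i}^2\quad\text{and}\quad p=\sum_{j=1}^rb_j\abs{v_j}^2,
\]
where the $c_i$ and $b_j$ are non-zero reals, the $h_i$ are linearly independent, and so are the $v_j$.
Define Hermitian forms on $\C^k$ and $\C^r$ by
\[
Q(u,u')\coloneqq\sum_ic_iu_i\overline{u'_i}\quad\text{and}\quad P(\lambda,\lambda')\coloneqq\sum_jb_j\lambda_j\overline{\lambda'_j},
\]
and abbreviate $Q(u,u)$ to $Q(u)$ and $P(\lambda,\lambda)$ to $P(\lambda)$.
By linear independence,
\begin{equation}\label{eq:nondegenerate}
Q\bigl(u,h(w)\bigr)\text{ and }P\bigl(\lambda,v(w)\bigr)\text{ are non-zero polynomials in $\bar w$ if $u\neq0$ and $\lambda\neq0$}.
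\end{equation}

By a \emph{form} we shall mean a homogeneous polynomial in $y=(y_1,\dots,y_k)$.
Let $R_N$ be the space of all $g(h)$, and $M_N$ the space of all $\sum_jg_j(h)v_j$, where $g$ and the $g_j$ are forms of degree $N$.
Then $q^N\in\G(R_N)$ and $q^Np\in\G(M_N)$.

\begin{definition}[Eventual definiteness]
We call $q$ \emph{eventually definite} if $q^N$ is definite on $R_N$ for all sufficiently large $N$.
\end{definition}
\noindent
Every non-zero squared norm is eventually definite.
Theorem~\ref{thm:powers} will identify all other examples.

\begin{definition}[Compatibility]
A \emph{relation} is a tuple $(g_1,\dots,g_r)$ of forms of equal degree such that $\sum_jg_j(h)v_j=0$.
A pair of non-zero vectors $u\in\C^k$ and $\lambda\in\C^r$ is \emph{compatible} if $\sum_jg_j(u)\lambda_j=0$ for every relation.
\end{definition}
\noindent
Compatibility says exactly that the formula
\begin{equation}\label{eq:iid}
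\Lambda_N^{u,\lambda}\Bigl(\sum_jg_j(h)v_j\Bigr)\coloneqq\sum_jg_j(u)\lambda_j
\end{equation}
defines a linear functional on $M_N$ for every $N$.
These functionals are non-zero.
Any pair $(h(z),v(z))$ of non-zero vectors is compatible, but we shall see that there can be others.

\subsection{Exchangeable models}
Let $e\coloneqq\sum_j\abs{v_j}^2$.

\begin{definition}[Model]
An \emph{(exchangeable) model} is a sequence $\phi$ of linear functionals $\phi_N$ on $\G(M_N)$, $N\geq0$, such that
\begin{enumerate}
\item[\upshape E1.] $\phi_N(\abs{s}^2)\geq0$ for all $s\in M_N$ [positivity];
\item[\upshape E2.] $\phi_{N+1}(qa)=\phi_N(a)$ for all $a\in\G(M_N)$ [time-consistency];
\item[\upshape E3.] $\phi_0(e)=1$ [normalisation].
\end{enumerate}
\end{definition}
\noindent
When $q=\norm{z}^2$ and $p=1$, the numbers $\phi_N(\abs{z_{i_1}\cdots z_{i_N}}^2)$ are the probabilities of the samples $(i_1,\dots,i_N)$ in an exchangeable process, whence the name.

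If $q^Np$ is not a squared norm, some functional of length $N$ testifies to this.
Witnesses of all finite lengths can be combined into an infinite one.

\begin{proposition}[Extension]\label{prop:extension}
Let $q$ be eventually definite.
If none of the $q^Np$ is a squared norm, then there is a model $\phi$ with $\phi_0(p)\leq0$.
\end{proposition}

A compatible pair with $Q(u)=1$ and $\norm{\lambda}=1$ yields a model $\phi_N(a)\coloneqq\Lambda_N^{u,\lambda}[a]$, which we call \emph{iid}.
Any model can be \emph{updated} with an `observation' $\ell\in R_1$, by letting $\phi^\ell_N(a)\coloneqq\phi_{N+1}(\abs{\ell}^2a)$.
On an extreme model, updating can only change the normalisation, and this leads to the next result.

\begin{theorem}[Representation]\label{thm:representation}
Let $q$ be eventually definite.
Then the set of models is convex, and compact for point-wise convergence, and its extreme points are iid.
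\end{theorem}

\section{Multiplying by a power}\label{sec:multipliers}
The iid models therefore suffice to test $p$.

\begin{theorem}[Multipliers]\label{thm:multipliers}
Let $q$ be eventually definite, for instance a non-zero squared norm.
For a non-zero Hermitian polynomial $p$, the following are equivalent:
\begin{enumerate}
\item[\upshape(i)] $q^Np$ is a squared norm for some $N$;
\item[\upshape(ii)] $q^Np$ is a squared norm for all sufficiently large $N$;
\item[\upshape(iii)] $P(\lambda)>0$ for every compatible pair $(u,\lambda)$.
\end{enumerate}
\end{theorem}
\noindent
Although (iii) is a strict inequality, $p$ may vanish at the common zeros of the $v_j$.
For Quillen's multiplier, the criterion can be phrased in terms of the ideal that the $v_j$ generate.

\begin{corollary}[Quillen's theorem with zeros]\label{cor:quillen}
Suppose the $v_j$ are homogeneous of equal degree.
Let $\mathfrak a\subseteq\C[z]$ be the ideal they generate, and $\mathfrak m_u$ the maximal ideal of $u\in\C^n$.
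Then $\norm{z}^{2N}p$ is a squared norm for some $N$ iff $\sum_jb_j\abs{\Lambda(v_j)}^2>0$ for every $u\neq0$ and every non-zero linear functional $\Lambda$ on $\mathfrak a/\mathfrak m_u\mathfrak a$.
\end{corollary}
\noindent
Where $v(u)\neq0$, this quotient has dimension one, and the condition is Quillen's: $p(u,u)>0$.

\begin{example}
For $p_\kappa$ we have $v=(z_1^2,z_1z_2,z_2^2)$.
If $q=\abs{z_1}^2+\abs{z_2}^2$, the relations $(y_2,-y_1,0)$ and $(0,y_2,-y_1)$ force $\lambda$ to be a multiple of $(u_1^2,u_1u_2,u_2^2)$, and the criterion is $\kappa<2$.
If $q=\abs{z_1}^2+\abs{z_2}^2+\abs{z_3}^2$, then $u=(0,0,1)$ is compatible with every $\lambda\neq0$, as one sees from the highest power of $z_3$ in a relation.
The criterion now fails for all $\kappa>0$.~$\blacklozenge$
\end{example}

\section{Taking powers}\label{sec:powers}
We now find out which $q$ are eventually definite.
Let $\I\subseteq\C[y]$ be the ideal generated by the forms $g$ with $g(h)=0$.
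It is the kernel of the substitution $y=\sigma h(z)$, with $\sigma$ a new variable, so it is prime, and its zero set $X\subseteq\C^k$ is an irreducible cone.
Writing $\partial_t$ for the derivative in the direction $t$, the Zariski tangent space at $u\in X$ is
\[
T_uX\coloneqq\{t\in\C^k\colon\partial_tg(u)=0\text{ for all }g\in\I\}.
\]
It contains $u$, by Euler's identity.
We collect the secants and tangents of $X$ in the set
\[
X^{(2)}\coloneqq(X+X)\cup\bigcup_{u\in X\setminus\{0\}}T_uX.
\]

\begin{theorem}[Powers]\label{thm:powers}
For a non-zero Hermitian polynomial $q$, the following are equivalent:
\begin{enumerate}
\item[\upshape(i)] $q(z,z)>0$ for some $z$, and $q^m$ is a squared norm for some $m\geq1$;
\item[\upshape(ii)] $q^N$ is a squared norm for all sufficiently large $N$;
\item[\upshape(iii)] $q$ is eventually definite;
\item[\upshape(iv)] $Q(x)>0$ for every non-zero $x\in X^{(2)}$.
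\end{enumerate}
\end{theorem}
\noindent
So some power of $q$ is a squared norm iff $q$ or $-q$ satisfies (iv).

The difficulty is that the projective variety defined by $X$ can have arbitrary singularities.
We avoid working on it.
Adding $\abs{g}^2$ to a power of $Q$, with $g\in\I$, changes nothing once we substitute $y=h(z)$.
Condition (iv) is just what is needed for such additions to produce a polynomial that meets the hypotheses of Catlin and D'Angelo on all of $\C^k$.
This is the penalty argument of Finsler \cite{Fi}, applied to pairs of points and their limits.

\begin{example}
Take $q=p_\kappa$.
Then $X$ is given by $y_1y_3=y_2^2$, and $(0,1,0)$ is tangent to it at $(1,0,0)$.
Since $Q$ has the values $-\kappa$ and $1$ at these two vectors, no power of $p_\kappa$ is a squared norm.~$\blacklozenge$
\end{example}

Neither criterion mentions the exponent $N$, and both can be checked by a finite computation.

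\begin{corollary}\label{cor:decidable}
For Hermitian polynomials with coefficients in $\mathbb{Q}(\mathrm{i})$, it is decidable whether some power of $q$ is a squared norm.
For eventually definite $q$, it is decidable whether some $q^Np$ is a squared norm.
\end{corollary}

\section{The special case of real polynomials}\label{sec:real}
Consider $f=\sum_{a\in A}c_ax^a$, where $A\subseteq\mathbb{N}^n$ is finite and non-empty and the $c_a$ are non-zero reals.
For $B\subseteq A$, let $f_B\coloneqq\sum_{a\in B}c_ax^a$.
For $z\in\C^n$, let $\abs{z}\coloneqq(\abs{z_1},\dots,\abs{z_n})$.

A \emph{face} is the subset $F$ of $A$ on which some real linear functional is maximal; $A$ itself is a face.
Let $L_F$ be the lattice generated by the differences of elements of $F$, and pick $a_0\in F$.
We call $a\in A\setminus F$ \emph{reducible over $F$} if
\begin{equation}\label{eq:reducible}
a-a_0\equiv(a_1-a_0)+\dots+(a_s-a_0)\pmod{L_F}
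\end{equation}
for some $s\geq2$ and $a_1,\dots,a_s\in A\setminus F$, with repetitions allowed.
This does not depend on $a_0$, and depends on $a$ only modulo $L_F$.
The \emph{primitive classes} of $F$ are the sets $A\cap(a+L_F)$ with $a\in A\setminus F$ not reducible over $F$.

\begin{theorem}[Non-negative coefficients]\label{thm:real}
The polynomial $f^N$ has no negative coefficients for all sufficiently large $N$ iff every face $F$ satisfies:
\begin{enumerate}
\item[\upshape P1.] $\abs{f_F(z)}\leq f_F(\abs{z})$ for all $z\in(\C\setminus\{0\})^n$, with equality only if the numbers $z^a$, $a\in F$, all have the same argument;
\item[\upshape P2.] $f_B>0$ on $(0,\infty)^n$ for every primitive class $B$ of $F$.
\end{enumerate}
In that case, for all sufficiently large $N$, the coefficient of $x^b$ in $f^N$ is strictly positive whenever $b$ is a sum of $N$ elements of $A$.
\end{theorem}
\noindent
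For $n=1$, the faces are $A$ and its end points.
P1 and P2 then become the strong positivity and the positive covering property in the theorem of Michelen and Sahasrabudhe \cite{MS}.

\begin{example}
Let $f=(1+x_1x_2+x_1^2x_2+x_1x_2^2)^2-\kappa x_1^2x_2^2$ with $\kappa>1$.
Its Newton polygon is the triangle with vertices $(0,0)$, $(4,2)$ and $(2,4)$.
This is not smooth, so \cite{TT18,TT19} do not apply.
The only negative coefficient is at $b=(2,2)$.
The midpoint of $b$ and any vertex is an interior point that belongs to $A$, so $b$ is reducible over every proper face.
Hence P2 holds, and so does P1 for the proper faces.
The high powers of $f$ therefore have no negative coefficients iff $\abs{f(z)}<f(\abs{z})$ for all $z\in(\C\setminus\{0\})^2$ outside the positive quadrant.~$\blacklozenge$
\end{example}

\section{Conclusions}
Both of our questions come down to the strict positivity of one Hermitian form on one explicit set.
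For multipliers, this set is supplied by the iid models.
For powers, it consists of the secants and tangents of a variety.
Zeros and singularities enter only through the relations between the components, and never have to be resolved.

Two matters are left open.
The proofs use compactness and give no explicit bound on the exponent $N$.
And Theorem~\ref{thm:multipliers} says nothing about $q^Np$ when no power of $q$ is a squared norm.

\appendix
\section{Proofs}\label{app:proofs}
In the first three proofs, we fix $m$ such that $q^N$ is definite on $R_N$ for all $N\geq m$.
Then $q^Ne$ is definite on $M_N$ for $N\geq m$.
For each $s\in M_j$ there is therefore a constant $C_s$ such that $C_sq^{j+m}e-q^m\abs{s}^2$ is a squared norm.
So any functionals $\phi_0,\dots,\phi_{j+m}$ that obey E1 and E2 satisfy
\begin{equation}\label{eq:bound}
0\leq\phi_j(\abs{s}^2)\leq C_s\phi_0(e).
\end{equation}
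By polarisation, the $\abs{s}^2$ span $\G(M_j)$.

\begin{proof}[\bfseries Proof of Proposition~\ref{prop:extension}]
For each $N\geq m$ there is a functional $\Lambda_N$ on $M_N$ with $\Lambda_N[q^Np]<0$.
Scale it so that $\Lambda_N[q^Ne]=1$.
For $j\leq N-m$ and $a\in\G(M_j)$, let $\phi^{(N)}_j(a)\coloneqq\Lambda_N[q^{N-j}a]$.
Since $q^{N-j}$ is a squared norm, this finite sequence obeys E1--E3, and $\phi_0^{(N)}(p)<0$.
For fixed $j$, Eq.~\eqref{eq:bound} bounds $\phi_j^{(N)}$ uniformly in $N\geq j+2m$.
A diagonal subsequence converges to a model with $\phi_0(p)\leq0$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:representation}]
E1--E3 define a closed convex set, which is compact by Eq.~\eqref{eq:bound}.
That equation also shows that a sequence obeying E1 and E2 is either zero or a positive multiple of a model.

Let $\phi$ be extreme and $\ell\in R_1$.
The updated sequence $\phi^\ell$ obeys E1 and E2.
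Choose $C>0$ such that $a\coloneqq Cq^{m+1}-q^m\abs{\ell}^2$ is a squared norm.
For $s\in M_N$,
\[
(C\phi_N-\phi_N^\ell)(\abs{s}^2)=\phi_{N+m+1}(a\abs{s}^2)\geq0,
\]
so $C\phi-\phi^\ell$ obeys E1 and E2 as well.
Extremality now gives $\phi^\ell=\phi^\ell_0(e)\phi$.
Polarising in $\ell$, we find for all $N$ and all $a\in\G(M_N)$ that
\begin{equation}\label{eq:multiplicative}
\phi_{N+1}(h_i\bar h_ja)=\gamma_{ij}\phi_N(a),\quad\text{where }\gamma_{ij}\coloneqq\phi_1(h_i\bar h_je).
\end{equation}
The matrix $\gamma$ is positive semidefinite by E1, and $\sum_ic_i\gamma_{ii}=1$ by E2 and E3.
Moreover,
\[
\gamma_{ij}\gamma_{i'j'}=\phi_2(h_ih_{i'}\bar h_j\bar h_{j'}e)=\gamma_{ij'}\gamma_{i'j},
\]
so $\gamma$ has rank one.
Hence $\gamma_{ij}=u_i\bar u_j$ for some $u$ with $Q(u)=1$.

By E1 there are finitely many non-zero $\lambda^l\in\C^r$ with $\phi_0(v_i\bar v_j)=\sum_l\lambda_i^l\overline{\lambda_j^l}$.
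For $s=\sum_jg_j(h)v_j\in M_N$, applying Eq.~\eqref{eq:multiplicative} $N$ times gives
\[
\phi_N(\abs{s}^2)=\sum_l\Bigl\lvert\sum_jg_j(u)\lambda^l_j\Bigr\rvert^2.
\]
If $(g_1,\dots,g_r)$ is a relation, the left-hand side vanishes, so each pair $(u,\lambda^l)$ is compatible.
The formula then writes $\phi$ as a convex combination of iid models, with weights $\norm{\lambda^l}^2$.
Being extreme, $\phi$ is one of them.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:multipliers}]
(i) and (ii) are equivalent because all high powers of $q$ are squared norms.

Assume (ii), and let $(u,\lambda)$ be compatible.
For all $N\geq m$, definiteness gives $Q(u)^N\norm{\lambda}^2=\Lambda_N^{u,\lambda}[q^Ne]>0$, so $Q(u)>0$.
Take $N$ such that $a\coloneqq q^Np$ is a squared norm.
By Eq.~\eqref{eq:nondegenerate},
\[
\Lambda_N^{u,\lambda}\bigl(a(\cdot,w)\bigr)=Q\bigl(u,h(w)\bigr)^NP\bigl(\lambda,v(w)\bigr)
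\]
does not vanish identically.
So Eq.~\eqref{eq:strict} gives $Q(u)^NP(\lambda)=\Lambda_N^{u,\lambda}[a]>0$, which proves (iii).

If (i) fails, Proposition~\ref{prop:extension} provides a model with $\phi_0(p)\leq0$.
By the Krein--Milman Theorem, the continuous linear function $\phi\mapsto\phi_0(p)$ attains its minimum at an extreme model.
That model is iid by Theorem~\ref{thm:representation}, so $P(\lambda)\leq0$ for some compatible pair, and (iii) fails.
\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor:quillen}]
Here $h(z)=z$.
The space $\mathfrak a/\mathfrak m_u\mathfrak a$ is $\C^r$ modulo the values at $u$ of all polynomial tuples $g$ with $\sum_jg_jv_j=0$.
As the $v_j$ have equal degree, each such tuple is a sum of relations.
So $(u,\lambda)$ is compatible iff $v_j\mapsto\lambda_j$ defines a non-zero functional on $\mathfrak a/\mathfrak m_u\mathfrak a$.
Now apply Theorem~\ref{thm:multipliers}.
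\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:powers}]
That (iii) implies (ii) is clear, and (ii) implies (i) on taking an odd power.

\emph{(i) implies (iv).}
We apply Eq.~\eqref{eq:strict} to $q^m$ and three functionals on $R_m$.

First, for $u\in X\setminus\{0\}$, let $\Lambda(g(h))\coloneqq g(u)$.
It maps $q^m(\cdot,w)$ to $Q(u,h(w))^m$, which is not identically zero, so $Q(u)^m=\Lambda[q^m]>0$.
Thus $Q$ has no zeros on $X\setminus\{0\}$.
This set is connected because $X$ is irreducible, and $Q(h(z))=q(z,z)$ is positive for some $z$.
Hence $Q>0$ on $X\setminus\{0\}$.

Next, let $u,u'\in X$ be linearly independent, scaled so that $Q(u)=Q(u')=1$.
Put $\gamma\coloneqq Q(u,u')$ and $\Lambda(g(h))\coloneqq g(u)-\gamma^mg(u')$.
Then
\[
\Lambda\bigl(q^m(\cdot,w)\bigr)=\prod_{\omega^m=1}Q\bigl(u-\omega\gamma u',h(w)\bigr),
\]
which is not identically zero by Eq.~\eqref{eq:nondegenerate}.
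So $1-\abs{\gamma}^{2m}=\Lambda[q^m]>0$, and $Q$ is positive definite on the span of $u$ and $u'$.
This takes care of $X+X$.

Finally, let $u\in X\setminus\{0\}$, and let $t\in T_uX$ be non-zero with $Q(t,u)=0$.
The functional $\Lambda(g(h))\coloneqq\partial_tg(u)$ maps $q^m(\cdot,w)$ to $mQ(u,h(w))^{m-1}Q(t,h(w))$, which is again not identically zero.
So $mQ(u)^{m-1}Q(t)=\Lambda[q^m]>0$.
Since $T_uX$ is the $Q$-orthogonal sum of $\C u$ and $\{t\in T_uX\colon Q(t,u)=0\}$, the form $Q$ is positive definite on it.

\emph{(iv) implies (iii).}
The case $k=1$ is trivial, so let $k\geq2$.
Fix finitely many forms that generate $\I$, and an integer $d\geq1$ that exceeds all their degrees.
Let $\ev_u$ denote evaluation at $u$.
Call a non-zero functional on the forms of degree $d$ a \emph{two-point functional} if it can be written as
\begin{equation}\label{eq:two-point}
\alpha\ev_u+\beta\ev_t\quad\text{or}\quad\alpha\ev_u+\beta\ev_u\circ\,\partial_t,
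\end{equation}
with $u,t\in\C^k$ linearly independent.

Up to scaling, these functionals form a compact set.
Indeed, for $u,t$ orthonormal in the Euclidean inner product and $0<\theta\leq\pi/2$, let
\[
\Delta_{u,t,\theta}(g)\coloneqq\frac{g(u\cos\theta+t\sin\theta)-g(u)}{\theta},
\]
and extend this continuously by $\Delta_{u,t,0}(g)\coloneqq\partial_tg(u)$.
The functionals $\ev_u$ and $\Delta_{u,t,\theta}$ are linearly independent.
Let $S$ be the set of all $\alpha\ev_u+\beta\Delta_{u,t,\theta}$ with $\abs{\alpha}^2+\abs{\beta}^2=1$.
It is compact and consists of two-point functionals.
By homogeneity and Euler's identity, it contains a multiple of each two-point functional.

We claim that a two-point functional $\Lambda$ that vanishes on the degree $d$ part $\I_d$ of $\I$ satisfies $\Lambda[Q^d]>0$.
Write $\Lambda$ as in Eq.~\eqref{eq:two-point}, and choose linear forms with $\ell(u)=\ell'(t)=1$ and $\ell(t)=\ell'(u)=0$.
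Let $g$ run through the generators of $\I$, and put $j\coloneqq d-\deg g\geq1$.

If $\Lambda$ is of the first type, applying it to $g\ell^j$ and $g(\ell')^j$ gives $\alpha g(u)=\beta g(t)=0$.
So each point that has a non-zero coefficient lies in $X$.
If there is one such point, the claim follows from the positivity of $Q$ on $X\setminus\{0\}$.
If there are two, (iv) also gives $\abs{Q(u,t)}^{2d}<Q(u)^dQ(t)^d$, and the claim follows again.

If $\Lambda$ is of the second type with $\beta\neq0$, applying it to $g\ell^{j-1}\ell'$ gives $g(u)=0$.
Applying it to $g\ell^j$ then gives $\partial_tg(u)=0$.
So $u\in X$ and $t\in T_uX$.
Adding a multiple of $u$ to $t$ only changes $\alpha$, so we may assume that $Q(t,u)=0$.
Then
\[
\Lambda[Q^d]=\abs{\alpha}^2Q(u)^d+d\abs{\beta}^2Q(u)^{d-1}Q(t)>0
\]
by (iv), which proves the claim.

Let $G\coloneqq\sum_l\abs{g_l}^2$, where the $g_l$ form a basis of $\I_d$.
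On $S$, the continuous function $\Lambda\mapsto\Lambda[G]$ is non-negative.
By the claim, it is strictly positive on the compact subset where $\Lambda[Q^d]\leq0$.
For large enough $C$, the polynomial
\[
K\coloneqq Q^d+CG
\]
therefore satisfies $\Lambda[K]>0$ for all $\Lambda\in S$, and hence for all two-point functionals.

Each of the two families in Eq.~\eqref{eq:two-point} thus gives a positive definite Hermitian form in $(\alpha,\beta)$.
The first yields conditions K1 and K2 of Theorem~\ref{thm:cd}.
The determinant of the second is $K(u,u)^2\partial_t\bar\partial_t\log K(u,u)$, which yields K3.
By that theorem, for all large $N$ we have $K^N=\sum_l\abs{s_l}^2$, where the $s_l$ span the forms of degree $dN$.
Substituting $y=h$ annihilates $G$, and shows that $q^{dN}=\sum_l\abs{s_l(h)}^2$ is definite on $R_{dN}$.

The same holds with $d+1$ in place of $d$.
Every large integer is $dN+(d+1)N'$ with $N$ and $N'$ both large, and products of definite elements are definite.
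This proves (iii).
\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor:decidable}]
Completing squares diagonalises $q$ and $p$ over $\mathbb{Q}(\mathrm{i})$.
Gr\"obner elimination computes bihomogeneous generators for the kernel of the map $\C[y,\lambda]\to\C[z,\sigma,\tau]$ given by $y=\sigma h(z)$ and $\lambda=\tau v(z)$.
The generators of degree zero in $\lambda$ generate $\I$.
A pair of non-zero vectors is compatible iff it annihilates the generators of degree at most one in $\lambda$.
So Theorem~\ref{thm:multipliers}(iii) and Theorem~\ref{thm:powers}(iv) are explicit first-order sentences about the reals, and these are decidable by Tarski's theorem.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:real}]
Let $q\coloneqq\sum_{a\in A}c_a\abs{z^a}^2$.
By Example~\ref{ex:running} and Theorem~\ref{thm:powers}, the high powers of $f$ have no negative coefficients iff $Q>0$ on $X^{(2)}\setminus\{0\}$.
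The last sentence of the theorem is then the eventual definiteness of $q$.

The ideal $\I$ contains $y_{a_1}\cdots y_{a_s}-y_{a'_1}\cdots y_{a'_s}$ whenever $\sum_ia_i=\sum_ia'_i$.
By the orbit decomposition of a projective toric variety \cite[Chapter~5, Proposition~1.9]{GKZ}, the non-zero points of $X$ are exactly the vectors
\begin{equation}\label{eq:orbits}
u_a=\sigma z^a\text{ for }a\in F,\qquad u_a=0\text{ for }a\in A\setminus F,
\end{equation}
where $F$ is a face, $\sigma\neq0$ and $z\in(\C\setminus\{0\})^n$.

\emph{Necessity.}
Given $F$ and $z$, let $u_a\coloneqq\abs{z^a}^{1/2}$ and $u'_a\coloneqq\overline{z^a}\abs{z^a}^{-1/2}$ on $F$, and let both vanish elsewhere.
These are points of $X$, with $Q(u,u')=f_F(z)$ and $Q(u)=Q(u')=f_F(\abs{z})$.
Since $Q$ is positive definite on their span, P1 is the Cauchy--Schwarz inequality together with its equality case.

Let $B=A\cap(a+L_F)$ be a primitive class.
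A sum of $N$ elements of $A$ lies in $a+(N-1)a_0+L_F$ iff one summand is in $B$ and the others are in $F$.
Indeed, at least one summand must lie outside $F$ because $a\notin F$, and two or more would make $a$ reducible.
The terms of $f^N$ with exponents in this coset therefore add up to $Nf_F^{N-1}f_B$.
For large $N$, this non-zero polynomial has no negative coefficients, so it is positive on $(0,\infty)^n$.
Since $f_F$ is positive there too, P2 follows.

\emph{Sufficiency.}
Assume P1 and P2.
By Lemma~\ref{lem:convexity}(i) below, $Q>0$ on $X\setminus\{0\}$.

Consider linearly independent $u,u'\in X$, with data $(F,\sigma,z)$ and $(F',\sigma',z')$ in Eq.~\eqref{eq:orbits}.
We have to show that $\abs{Q(u,u')}^2<Q(u)Q(u')$, and may take $\sigma=\sigma'=1$.
If $F\cap F'=\emptyset$, the left-hand side is zero.
Otherwise $H\coloneqq F\cap F'$ is a face.
With $x\coloneqq\abs{z}^2$, $x'\coloneqq\abs{z'}^2$ and all operations taken component-wise,
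\[
\abs{Q(u,u')}^2=\abs{f_H(z\overline{z'})}^2\leq f_H(\sqrt{xx'})^2\leq f_H(x)f_H(x')\leq f_F(x)f_{F'}(x')=Q(u)Q(u').
\]
The three inequalities are P1, Lemma~\ref{lem:convexity}(ii) and Lemma~\ref{lem:convexity}(iii).
Equality in the first forces $(z/z')^a$ to have constant argument on $H$.
Equality in the second forces it to have constant modulus, and equality in the third forces $F=H=F'$.
Together these would make $u$ and $u'$ proportional, so one of the inequalities is strict.

Now let $u$ be as in Eq.~\eqref{eq:orbits} and $t\in T_uX$.
We differentiate three kinds of binomials in $\I$ at $u$, in the direction $t$.

Integers $n_a$, $a\in F$, with $\sum_an_a=0$ and $\sum_an_aa=0$ give a binomial, and hence $\sum_an_at_a/u_a=0$.
Such integer vectors span all affine dependencies on $F$.
So there is a complex affine function $\ell$ with $t_a=z^a\ell(a)$ for all $a\in F$.

If $a$ is reducible, Eq.~\eqref{eq:reducible} gives a binomial $y_a\mu-y_{a_1}\cdots y_{a_s}\mu'$, where $\mu$ and $\mu'$ are monomials in the variables indexed by $F$.
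Its second term vanishes to second order at $u$, and $\mu(u)\neq0$.
Hence $t_a=0$.

If $a$ and $a'$ lie in the same primitive class $B$, there is a binomial $y_a\mu-y_{a'}\mu'$ with such $\mu$ and $\mu'$, and $\mu(u)/\mu'(u)=z^{a'-a}$.
Hence $t_az^{-a}$ has a constant value $\tau_B$ on $B$.

With $x\coloneqq\abs{z}^2$, and $B$ running through the primitive classes of $F$, we conclude that
\[
Q(t)=\sum_{a\in F}c_ax^a\abs{\ell(a)}^2+\sum_B\abs{\tau_B}^2f_B(x).
\]
The first sum is positive unless $\ell$ vanishes on $F$, by Lemma~\ref{lem:convexity}(iv) applied to the real and imaginary parts of $\ell$.
The second is positive unless all $\tau_B$ vanish, by P2.
So $Q(t)>0$ whenever $t\neq0$.
\end{proof}

Part (ii) of the next lemma is a known consequence of inequalities like P1; compare \cite{DeA,BE,TT18}.

\begin{lemma}\label{lem:convexity}
Assume P1 for all faces.
Consider a face $F$, a point $x\in(0,\infty)^n$ and a real affine function $\ell$, and let $E(\tau)\coloneqq\sum_{a\in F}c_ax^a\exp(\tau\ell(a))$.
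Then:
\begin{enumerate}
\item[\upshape(i)] $f_F(x)>0$;
\item[\upshape(ii)] $(\log E)''>0$ on the real line, unless $\ell$ is constant on $F$;
\item[\upshape(iii)] $f_H(x)<f_F(x)$ for every face $H\subsetneq F$;
\item[\upshape(iv)] $\sum_{a\in F}c_ax^a\ell(a)^2>0$, unless $\ell$ vanishes on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $F=\{a\}$, then P1 says that $\abs{c_a}\leq c_a$, so $c_a>0$.
Otherwise, the inequality in P1 is strict for some $z$ with $\abs{z}=x$.

(ii) After changing $x$, it suffices to work at $\tau=0$.
P1 gives $\abs{E(\tau)}\leq E(\operatorname{Re}\tau)$ for complex $\tau$, with strict inequality when $\operatorname{Im}\tau$ is small and non-zero.
So the function $\log E$, which is analytic near $0$, is not affine.
Let $\gamma\tau^s$ be its first non-zero Taylor term with $s\geq2$; the coefficient $\gamma$ is real.
Letting $\tau$ tend to $0$ along the ray with argument $\theta$, we obtain $\gamma\cos(s\theta)\leq\gamma\cos^s\theta$.
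The choice $\theta=\pi/s$ shows that $\gamma>0$.
The choice $\theta=2\pi/s$ then shows that $s=2$.

(iii) Choose $\ell$ to be zero on $H$ and negative on $A\setminus H$.
Then $\log E$ is strictly convex, and has the finite limit $\log f_H(x)$ as $\tau\to+\infty$.
It is therefore strictly decreasing, and $E(0)=f_F(x)$.

(iv) The sum equals $E''(0)=E(0)\bigl[(\log E)''(0)+(\log E)'(0)^2\bigr]$.
Use (ii) if $\ell$ is not constant on $F$, and (i) if it is.
\end{proof}

\section{The Catlin--D'Angelo theorem}\label{app:cd}
The following result is due to Catlin and D'Angelo \cite{CD99}.
For completeness we include a proof, by the integral operator method of \cite{Va,Ta}.

\begin{theorem}\label{thm:cd}
Let $k\geq2$, and let $K$ be a Hermitian polynomial on $\C^k$ that is homogeneous of degree $d\geq1$ in each argument.
Suppose that for all linearly independent $u$ and $t$:
\begin{enumerate}
\item[\upshape K1.] $K(u,u)>0$;
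\item[\upshape K2.] $\abs{K(u,t)}^2<K(u,u)K(t,t)$;
\item[\upshape K3.] $\partial_t\bar\partial_t\log K(u,u)>0$.
\end{enumerate}
Then for all sufficiently large $N$, $K^N$ is definite on the space of all forms of degree $dN$.
\end{theorem}

\begin{proof}
Let $\nu\coloneqq k-1$.
By K3, $\partial\bar\partial\log K(w,w)$ defines a K\"ahler metric on $\mathbb{P}^\nu$.
Let $\rho$ be its distance, and $\mu$ the measure with density $\det(\partial\bar\partial\log K)$ in local coordinates.
For a form $s$ of degree $dN$, the function $\abs{s}_N(w)\coloneqq\abs{s(w)}K(w,w)^{-N/2}$ is defined on $\mathbb{P}^\nu$, and we give $s$ the $L^2(\mu)$ norm of this function.
In an orthonormal basis, the matrix of $K^N$ is that of the operator
\[
T_Ns(u)\coloneqq\int K(u,w)^Ns(w)K(w,w)^{-N}\,\mathrm{d}\mu(w).
\]
We show that $T_N$ is close to a positive multiple of the identity.

Define $D$ by $\exp(-D(u,w))=\abs{K(u,w)}^2/(K(u,u)K(w,w))$.
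For each unit vector $u$, choose linear coordinates $\zeta$ on the chart $u+u^\perp$, centred at $u$, in which the metric at $u$ is the standard one.
Taylor expansion gives
\[
D=\norm{\zeta}^2+O(\norm{\zeta}^3)\quad\text{and}\quad\mathrm{d}\mu=\bigl(1+O(\norm{\zeta})\bigr)\mathrm{d}\zeta,
\]
uniformly in $u$ by compactness.
Fix a small $\delta>0$, independent of $u$, such that $\frac34\norm{\zeta}^2\leq D\leq\frac54\norm{\zeta}^2$ on the ball $\norm{\zeta}<\delta$.
On this ball, $\norm{\zeta}$ is comparable to $\rho(u,w)$.
Outside it, $\rho$ is bounded away from zero, and so is $D$, by K2.

On the ball, the integrand of $T_Ns(u)$ equals $\exp(-ND)\tilde s(w)$, where
\[
\tilde s(w)\coloneqq s(w)K(u,u)^N/K(w,u)^N
\]
is holomorphic.
We have $\tilde s(u)=s(u)$ and $\abs{\tilde s(w)}K(u,u)^{-N/2}=\exp(ND/2)\abs{s}_N(w)$.
By the mean value property,
\[
\int_{\norm{\zeta}<\delta}\exp(-N\norm{\zeta}^2)\tilde s\,\mathrm{d}\zeta=\eta_Ns(u),
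\]
where $\eta_N\coloneqq\int_{\norm{\zeta}<\delta}\exp(-N\norm{\zeta}^2)\,\mathrm{d}\zeta\sim(\pi/N)^\nu$.
Subtracting, we find that
\[
\abs{T_Ns-\eta_Ns}_N(u)\leq\int J_N(u,w)\abs{s}_N(w)\,\mathrm{d}\mu(w).
\]
Here $J_N=\exp(-ND/2)$ outside the ball, while inside it
\[
J_N=\Bigl\lvert\exp(-ND)-\exp(-N\norm{\zeta}^2)\frac{\mathrm{d}\zeta}{\mathrm{d}\mu}\Bigr\rvert\exp(ND/2),
\]
which is at most a constant times $(\norm{\zeta}+N\norm{\zeta}^3)\exp(-N\norm{\zeta}^2/8)$.
So there are constants $C,c>0$ such that $J_N\leq C(\rho+N\rho^3)\exp(-cN\rho^2)$ everywhere.
This bound is symmetric in $u$ and $w$, and its integral over $w$ is $O(N^{-\nu-1/2})$, uniformly in $u$.
By Schur's test, $T_N-\eta_N$ has operator norm $O(N^{-\nu-1/2})$, which is less than $\eta_N$ for large $N$.
The Hermitian operator $T_N$ is then positive definite.
\end{proof}

\end{document}
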